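\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Reg}{\operatorname{Reg}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\hdr}{H_{\textup{dR}}}

\begin{document}
\title{A specialization theorem for supersingular $p$-adic regulators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 11G50; Secondary 11G05, 11S80, 12H05}
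\keywords{$p$-adic height pairings, supersingular reduction, elliptic surfaces}

\begin{abstract}
We prove an analogue of Silverman's specialization theorem for the
$p$-adic regulator at a supersingular prime, in arbitrary rank. In a
non-constant one-parameter family of twists of an elliptic curve over
$\Q$, independent sections have non-zero regulator on all but finitely
many supersingular fibers. In any non-constant elliptic curve over
$\Q(t)$, the number of exceptions of height at most $X$ is bounded by a
power of $\log X$. For integer parameters the same bounds hold for the
fine regulator, at ordinary primes as well.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the non-vanishing of the $p$-adic regulator of an
elliptic curve over $\Q$ at a supersingular prime. This regulator
appears in the $p$-adic Birch and Swinnerton-Dyer conjecture of Bernardi
and Perrin-Riou~\cite{BPR}. Perrin-Riou conjectured that it is never
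zero, and more strongly that the height pairing is non-degenerate on the
kernel of the $p$-adic elliptic logarithm (see~\cite{PR}
and~\cite[Section~4]{SW}). This is the counterpart of Schneider's
conjecture~\cite{Sch} at ordinary primes.

In rank one the supersingular statement is known~\cite{BPR,Kob}. In
higher rank the evidence we know of comes from computations on
individual curves, as in~\cite{SW}. At ordinary primes, Bertrand proved
that non-torsion rational points on curves with complex multiplication
have non-zero height~\cite{Bt1}. A recent theorem of Adachi, Katagiri
and Shii~\cite{AKS} shows, for a class of Galois representations, that
at least one of two height pairings is not identically zero. The work
closest to ours is that of Wuthrich~\cite{Wut}, who studied how the
ordinary $p$-adic height varies in a family.

Let $\E$ be a non-constant elliptic curve over $\Q(t)$, and let
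$P_1,\ldots,P_r\in\E(\Q(t))$ be independent. Silverman~\cite{Sil83}
proved that the real regulator of $P_1(t),\ldots,P_r(t)$ is non-zero for
all but finitely many $t\in\Q$. Fix a prime $p$, and consider those
$t\in\Q$ for which $\E_t$ is supersingular at $p$ and the $p$-adic
regulator of these points vanishes. We prove the following in
Corollary~\ref{cor:main}.
\begin{itemize}
\item If the $j$-invariant of $\E$ is constant, there are only finitely
many such $t$.
\item In general there are only finitely many outside any chosen
$\ell$-adic neighborhoods of the poles of $j$, where $\ell$ runs through
a fixed finite set of primes.
\item Without any restriction, there are $O((\log X)^\kappa)$ of height
at most $X$, for some constant $\kappa$.
\end{itemize}
There is no condition on $r$ or $p$, and no fiber has to be checked
numerically. The first statement applies, for example, to Mestre's
families~\cite{Mes}, which have any prescribed $j$-invariant and rank at
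least $2$, and rank at least $6$ when $j=0$.

These results do not prove Perrin-Riou's conjecture for every curve.
They concern the subgroup generated by the sections, so they give the
non-vanishing of the regulator of $\E_t$ itself on the non-exceptional
fibers of rank $r$.

The proof rests on a formula for the Gram matrix of the $p$-adic height
at $t=a/b$. It has the shape
\begin{equation}\label{eq:intro}
  H(t)=(\log b)\,G+\Phi(t)+C ,
\end{equation}
where $G$ is the Gram matrix of the geometric height, $\Phi$ is locally
analytic, and $C$ takes few values. The term $\log b$ is not a
continuous function of $t$, so the single equation $\det H(t)=0$ does
not confine $t$ to the zeros of an analytic function. At a supersingular
prime, however, the vanishing of the regulator amounts to two equations
over $\Q_p$, and $\log b$ can be eliminated between them. Differential
Galois theory then shows that the remaining equation is not an identity.

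Using the local decomposition of a $p$-adic height to trap points among
the zeros of an analytic function is the idea behind quadratic
Chabauty~\cite{BBM}. The formula~\eqref{eq:intro} comes from the work of
Tate, Call and Silverman on variation of local heights, and it should be
compared with~\cite{Wut}. The last step uses a theorem of
Andr\'e~\cite{And} and a commutator argument of the kind found
in~\cite{Bt2}.

\section{Review of $p$-adic heights}\label{sec:review}

We write $\log$ for the branch of the $p$-adic logarithm with
$\log p=0$, except in counting estimates. Consider an elliptic curve
\[
  E:\ y^2=4x^3-g_2x-g_3,\qquad \Delta=g_2^3-27g_3^2,
\]
over $\Q$. Let $z:E(\Q_p)\to\Q_p$ be the elliptic logarithm attached to
$dx/y$. We regard the Weierstrass functions $\sigma$,
$\zeta=\sigma_z/\sigma$ and $\wp=-\zeta_z$ as series in $z$ with
coefficients in $\Q[g_2,g_3]$.

For $(g_2,g_3)$ in a bounded subset of $\Q_p^2$, there is a fixed disc
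around $0$ on which $\sigma(z)/z$ converges and has no zero, and which
$(\wp,\wp_z)$ identifies with an open subgroup of $E(\Q_p)$. We call the
points of this subgroup \emph{small}.

For a prime $\ell$, let $\nu_\ell(P)\in\Q$ be the N\'eron local height
with respect to the valuation $v_\ell$, normalized as
in~\cite[Chapter~VI]{Sil94}. On a minimal model, a point with
non-singular reduction has
$\nu_\ell=\frac12\max(0,-v_\ell(x))+\frac1{12}v_\ell(\Delta)$. The
multiplication formula for $\nu_\ell$ then gives
\begin{equation}\label{eq:denom}
  12c_\ell^2\,\nu_\ell(P)\in\Z,\qquad c_\ell\le\max(4,-v_\ell(j)),
\end{equation}
for all non-zero $P\in E(\Q_\ell)$, where $c_\ell$ is the Tamagawa
number.

Bernardi's height~\cite{Ber} is, up to normalization, the quadratic form
$h:E(\Q)\to\Q_p$ given on non-zero small points by
\begin{equation}\label{eq:height}
  h(P)=-\log\sigma(z(P))-\tfrac1{12}\log\Delta
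       +\sum_{\ell\ne p}\nu_\ell(P)\log\ell .
\end{equation}
The sum of the first two terms does not change when the equation is
rescaled over $\Q_p$.

More generally, there is a height for each complement $W$ to the line of
holomorphic forms in $\hdr^1(E)$. See~\cite{CG}, and
\cite[Sections~5 and~7]{Bes} for its description by a Green function
with no restriction on the reduction. If $W$ is spanned by
$(x+w)\,dx/y$, with $w$ in a finite extension of $\Q_p$, one replaces
$\log\sigma$ by $\log\sigma-wz^2/2$ (compare~\cite{BB}). Thus
$h_W=h+wz^2/2$.

Given $P_1,\ldots,P_r\in E(\Q)$, let $H$ be their Gram matrix for $h$
and let $u$ be the column vector $(z(P_i))_i$. Their regulator with
respect to $W$ is
\begin{equation}\label{eq:pencil}
  \Reg_W=\det\bigl(H+\tfrac w2uu^T\bigr)
        =\det H+\tfrac w2\,u^T\adj(H)\,u .
\end{equation}
At a supersingular prime one takes for $W$ either eigenline of
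Frobenius. The two resulting numbers are, up to non-zero factors, the
components of the regulator of~\cite{BPR}. We call them the
\emph{supersingular regulators}.

We call $u^T\adj(H)u$ the \emph{fine regulator}. If $u\ne0$, it is
non-zero exactly when $H$ is non-degenerate on the kernel of $u^T$.

\begin{definition}
The points $P_1,\ldots,P_r$ are \emph{degenerate} at $p$ if there is a
non-zero $\xi\in\Q_p^r$ with $H\xi=0$ and $u^T\xi=0$.
\end{definition}

\begin{lemma}\label{lem:degenerate}
Suppose that $P_1,\ldots,P_r$ are not degenerate at $p$.
\begin{enumerate}
\item If $E$ has good supersingular reduction at $p$, both supersingular
regulators are non-zero.
\item For every $W$, the Gram matrix of $h_W$ has rank at least $r-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
If the kernel of $H+\frac w2uu^T$ had dimension at least $2$, it would
contain a non-zero $\xi$ with $u^T\xi=0$, and then $H\xi=0$. These
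linear equations are defined over $\Q_p$, so (2) follows.

In the supersingular case the characteristic polynomial $X^2-a_pX+p$ of
Frobenius is Eisenstein. Hence its eigenlines are not defined over
$\Q_p$, and $w\notin\Q_p$. If $\Reg_W=0$, then~\eqref{eq:pencil} gives
$\det H=u^T\adj(H)u=0$. By (2) the kernel of $H$ is a line $\Q_p\xi$, so
$\adj(H)$ is a non-zero multiple of $\xi\xi^T$. Therefore $u^T\xi=0$, a
contradiction.
\end{proof}

\section{The height in a family}\label{sec:family}

From now on $\E$ is an elliptic curve over $\Q(t)$ which is
\emph{non-constant}, meaning that it is not isomorphic over
$\overline\Q(t)$ to a curve defined over $\overline\Q$. Its
$j$-invariant may be constant. We fix independent points
$P_1,\ldots,P_r\in\E(\Q(t))$ and a prime $p$. We discard finitely many
values of $t$ whenever this is needed for a formula to make sense.

Let $\cP$ consist of the $P_i$ and the $P_i+P_j$ with $i<j$. For a
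function $\phi$ on $\cP$, let $[\phi]$ be the symmetric matrix with
diagonal entries $\phi(P_i)$ and off-diagonal entries
$\frac12(\phi(P_i+P_j)-\phi(P_i)-\phi(P_j))$.

We identify the closed points of $\PP^1_\Q$ with primitive irreducible
binary forms $\pi$, up to sign. A non-zero section $P$ has N\'eron local
heights $\nu_\pi(P)\in\Q$, almost all zero, and its geometric canonical
height is $\hat h(P)=\sum_\pi\nu_\pi(P)\deg\pi$. Since $\E$ is
non-constant, the rational matrix $G=[\hat h]$ is positive definite.

\begin{theorem}[Tate, Call, Silverman \cite{Tate,Call,SilIII}]\label{thm:tate}
Let $P$ be a non-zero section. For $t=a/b$ in lowest terms, put
\[
  \delta_\ell(P,t)=\nu_\ell(P(t))-\sum_\pi\nu_\pi(P)\,v_\ell(\pi(a,b)).
\]
As a function of $t$, this is bounded for every prime $\ell$, and it is
identically zero for all but finitely many $\ell$.
\end{theorem}

The set $T=\{t\in\PP^1(\Q_p): j(t)\in\Z_p\}$ is compact, and it contains
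every parameter with good reduction at $p$. We now cover it by discs
over which the family is smooth.

Let $t_0\in T$. Put $\tau=t-t_0$, or $\tau=1/t$ if $t_0=\infty$. For
each $c$ in a finite set of representatives of
$\Q_p^\times/(\Q_p^\times)^{12}$, substitute $\tau=cs^{12}$. The images
of any discs around $s=0$, one for each $c$, cover a neighborhood of
$t_0$. Let $k=\ord_\tau\Delta$. Since $j(t_0)\ne\infty$, the rescaled
coefficients $s^{-4k}g_2$ and $s^{-6k}g_3$ are regular at $s=0$ and
define a smooth curve there. We always use this rescaled equation on the
disc.

The sections extend to $s=0$, and $E(\Q_p)$ is compact for every
elliptic curve $E$. So, after shrinking the disc, all fibers over it are
smooth and a fixed multiple of each $P_i$ is small on all of them.
Finitely many such discs cover $T$. Replacing all $P_i$ by $mP_i$
affects neither degeneracy nor the vanishing of any regulator. We
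therefore assume that every $P\in\cP$ is small on each of these discs.

Let $S$ be the finite set of primes $\ell\ne p$ for which
$\delta_\ell(P,\cdot)$ is not identically zero for some $P\in\cP$. Put
\[
  C(t)=\sum_{\ell\in S}[\delta_\ell(\cdot,t)]\log\ell,\qquad
  n(t)=\max\bigl(\{4\}\cup\{-v_\ell(j(t)):\ell\in S\}\bigr).
\]

\begin{lemma}\label{lem:constants}
There is a constant $\kappa$ such that $C(t)$ takes $O(n^\kappa)$ values
on the set of $t\in\Q$ with $n(t)\le n$.
\end{lemma}
\begin{proof}
Each $\delta_\ell(P,t)$ is a bounded rational number.
By~\eqref{eq:denom} its denominator divides $Nc_\ell^2$, with $N$ fixed
and $c_\ell\le n$. So it takes $O(n^3)$ values, and there are only
finitely many pairs $(\ell,P)$.
\end{proof}

On each disc write $z_P(s)=z(P(s))$ and $L_P(s)=\log\sigma(z_P(s))$, and
let $u(s)=(z_{P_i}(s))_i$. For $t=a/b$ put $\lambda(t)=\log b$ if the
disc comes from a point $t_0\ne\infty$, and $\lambda(t)=\log a$
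otherwise.

\begin{proposition}\label{prop:formula}
On each disc there is a locally analytic symmetric matrix $\Phi(s)$ with
the following properties.
\begin{enumerate}
\item The derivative of $\Phi+[L]$ has entries in $\Q_p(s)$.
\item If $s$ maps to $t\in\Q$, the Gram matrix of
$P_1(t),\ldots,P_r(t)$ for $h$ is
\[
  H(t)=\lambda(t)\,G+\Phi(s)+C(t).
\]
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\tilde\pi$ be $\pi(a,b)/b^{\deg\pi}$, or $\pi(a,b)/a^{\deg\pi}$ if
$t_0=\infty$. It is a polynomial in $s$. Define $\Phi=[\phi]$, where
\[
  \phi(P)=-L_P-\tfrac1{12}\log\Delta+\sum_\pi\nu_\pi(P)\log\tilde\pi .
\]
Then (1) is clear. For every non-zero integer $N$ we have
$\sum_{\ell\ne p}v_\ell(N)\log\ell=\log N$. Hence
\[
  \sum_{\ell\ne p}\nu_\ell(P(t))\log\ell
  =\hat h(P)\lambda(t)+\sum_\pi\nu_\pi(P)\log\tilde\pi
   +\sum_{\ell\in S}\delta_\ell(P,t)\log\ell ,
\]
and (2) follows from~\eqref{eq:height}.

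It remains to see that $\phi(P)$ has no logarithmic singularities.
N\'eron local heights are compatible with base change, and at a smooth
fiber they give the intersection multiplicity with the zero section. So
$\sum_\pi\nu_\pi(P)\ord\tilde\pi=\ord z_P$ at each point of the disc. If
$N$ is a common denominator of the $\nu_\pi(P)$, the function
$\sigma(z_P)^{-N}\prod_\pi\tilde\pi^{N\nu_\pi(P)}$ therefore has no
zeros or poles on the disc. The same is true of $\Delta$. The logarithms
of these two functions are locally analytic.
\end{proof}

\section{Independence of the local terms}\label{sec:independence}

We work on one disc, near a point $s_1$ which avoids the poles of the
finitely many rational functions appearing below. Functions are
identified with their Taylor series at $s_1$, and a prime denotes
$d/ds$.

\begin{proposition}\label{prop:independence}
The $r$ entries of $u$ and the entries $\Phi_{ij}$ with $i\le j$ are
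algebraically independent over $\Q_p$.
\end{proposition}

For the proof we first write down a linear differential system. For
column vectors of length two put $\{f,v\}=\det(f,v)$. Let
$\eta_P=\zeta(z_P)$ and $v_P=(z_P,\eta_P)^T$. The sign $\equiv$ means
equality modulo rational functions of $s$.

\begin{lemma}\label{lem:ode}
There are a traceless matrix $A$ and vectors $f_P$, with entries in
$\Q_p(s)$, such that
\[
  v_P'=Av_P+f_P,\qquad (2L_P-z_P\eta_P)'\equiv\{f_P,v_P\}.
\]
\end{lemma}
\begin{proof}
The series $\sigma$ satisfies the classical equations of Weierstrass,
\[
  4g_2\sigma_{g_2}+6g_3\sigma_{g_3}=z\sigma_z-\sigma,\qquad
  12g_3\sigma_{g_2}+\tfrac23g_2^2\sigma_{g_3}
    =\sigma_{zz}+\tfrac1{12}g_2z^2\sigma .
\]
Since $\Delta\ne0$, there are $\alpha,\beta\in\Q_p(s)$ with
$(g_2',g_3')=\alpha(12g_3,\frac23g_2^2)+\beta(4g_2,6g_3)$. This gives
the first of the following formulas for derivatives at fixed $z$. The
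other two follow by differentiating in $z$.
\begin{align*}
 \partial_s\log\sigma&=\alpha(\zeta^2-\wp+\tfrac1{12}g_2z^2)+\beta(z\zeta-1),\\
 \partial_s\zeta&=\alpha(-2\zeta\wp-\wp_z+\tfrac16g_2z)+\beta(\zeta-z\wp),\\
 \partial_s\wp&=\alpha(2\zeta\wp_z+4\wp^2-\tfrac23g_2)+\beta(2\wp+z\wp_z).
\end{align*}
Write $P=(x,y)$ and drop the index $P$. Differentiating $x=\wp(z)$,
$\eta=\zeta(z)$ and $L=\log\sigma(z)$ along the section, we get
\begin{align*}
  z'&=-\beta z-2\alpha\eta+\mu,\\
  \eta'&=\tfrac16\alpha g_2z+\beta\eta+\theta,\\
  L'&=-\alpha\eta^2+\tfrac1{12}\alpha g_2z^2+\mu\eta-\alpha x-\beta ,
\end{align*}
where $\mu=(x'-\alpha(4x^2-\frac23g_2)-2\beta x)/y$ and
$\theta=-x\mu-\alpha y$. The first two lines define $A$ and
$f_P=(\mu,\theta)^T$. Together the three lines give
$(2L-z\eta)'\equiv\mu\eta-\theta z$.
\end{proof}

We abbreviate $v_{P_i}$ and $f_{P_i}$ to $v_i$ and $f_i$.

\begin{lemma}\label{lem:M}
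For $i\le j$ there is a function $M_{ij}$, differing from $-4\Phi_{ij}$
by a polynomial over $\Q_p(s)$ in the entries of $v_1,\ldots,v_r$, such
that
\[
  M_{ij}'\equiv\{f_i,v_j\}+\{f_j,v_i\}.
\]
\end{lemma}
\begin{proof}
For $i=j$ this follows from Lemma~\ref{lem:ode} and
Proposition~\ref{prop:formula}(1). Let $P=P_i+P_j$ with $i<j$. By the
addition formula for $\zeta$ we have $v_P=v_i+v_j+e$, where $e$ has
entries in $\Q_p(s)$. Hence $f_P=f_i+f_j+e'-Ae$. Since $A$ is traceless,
$\{e,Av\}=-\{Ae,v\}$, and so
\[
  \{f_P,v_P\}\equiv\{f_i+f_j,v_i+v_j\}+\{e,v_i+v_j\}'.
\]
Now apply Lemma~\ref{lem:ode} to $P$, $P_i$ and $P_j$ and subtract.
\end{proof}

Fix an embedding of fields $\Q_p\hookrightarrow\C$. Our Taylor series
become formal solutions of a complex linear differential system at an
ordinary point. Let $V$ be the two-dimensional space of solutions of
$c'=Ac$. The form $\{\,,\,\}$ is constant and non-degenerate on $V$.
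Consider the subfields
\[
  F_0=\C(s)(V),\qquad F_1=F_0(v_1,\ldots,v_r),\qquad F_2=F_1(M_{ij})
\]
of $\C((s-s_1))$, where adjoining a vector means adjoining its entries.

\begin{lemma}\label{lem:andre}
The transcendence degree of $F_1$ over $F_0$ is $2r$.
\end{lemma}
\begin{proof}
The computation in Lemma~\ref{lem:ode} also applies to a complex
elliptic logarithm of $P_i$. Two determinations of it differ by a
period. So $V$ is spanned by the vectors formed from a period and its
quasi-period, and $v_i$ differs from its complex counterpart by an
element of $V$. We may therefore work with complex logarithms.

Suppose that $j$ is not constant. Then the endomorphism ring is $\Z$,
and we apply Andr\'e's theorem~\cite[Theorem~3]{And}. It concerns an
abelian scheme with no fixed part over any finite cover, and sections
that are independent over the endomorphism ring. It states that the
integrals of the first and second kind along these sections are
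algebraically independent over the field generated by the rational
functions, the periods and the quasi-periods. This is our assertion.

Suppose that $j$ is constant. We first check that no non-trivial
combination of the $P_i$ with endomorphisms as coefficients has height
zero. This is clear without complex multiplication. Otherwise, a
multiple of the combination has the form $P+\iota Q$, where $P$ and $Q$
are integer combinations and $\iota^2$ is a negative integer. The
endomorphism $\iota$ is determined by the constant by which it
multiplies $dx/y$. Hence it is defined over $\overline\Q(t)$, and
complex conjugation sends it to $-\iota$. Conjugation preserves
$\hat h$, so $P-\iota Q$ also has height zero. Then so do $P$ and $Q$,
and the combination is trivial.

On a finite cover $Y$ of the $s$-line, the family becomes
$E_0\times Y$, and the sections give a map $Y\to E_0^r$. By the previous
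paragraph its image lies in no translate of a proper abelian subvariety.
So the image of $H_1(Y,\Z)$ has finite index in $H_1(E_0^r,\Z)$.
Continuation along loops on $Y$ fixes $F_0$, and it translates
$(v_1,\ldots,v_r)$ by a subgroup of finite index in a lattice generated
by a $\C$-basis of $V^r$. Such a subgroup is Zariski dense in $V^r$. The
entries of the $v_i$ therefore satisfy no polynomial relation over
$F_0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:independence}]
For $c\in V$ we have $\{v_i,c\}'=\{f_i,c\}$. So the general solution of
the linear system satisfied by $(v_i,M_{ij})$ is
\begin{equation}\label{eq:general}
  v_i+c_i,\qquad M_{ij}+\{v_i,c_j\}+\{v_j,c_i\}+m_{ij},
\end{equation}
with $c_i\in V$ and $m_{ij}\in\C$. Thus $F_1$ and $F_2$ are
Picard--Vessiot extensions of $F_0$, and each element of
$\Gal(F_2/F_0)$ acts by a substitution~\eqref{eq:general}. We use two
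standard facts~\cite[Chapter~1]{vdPS}: the dimension of the Galois group
equals the transcendence degree, and the restriction map
$\Gal(F_2/F_0)\to\Gal(F_1/F_0)$ is surjective.

By Lemma~\ref{lem:andre}, $\Gal(F_1/F_0)$ is all of $V^r$. Lift
$c,\tilde c\in V^r$ to $\Gal(F_2/F_0)$. By~\eqref{eq:general}, the
commutator of the lifts fixes $F_1$ and adds to $M_{ij}$, up to an
overall sign, the constant
\[
  2\bigl(\{c_i,\tilde c_j\}+\{c_j,\tilde c_i\}\bigr).
\]
Choose $e_1,e_2\in V$ with $\{e_1,e_2\}=1$, and take $c_i=a_ie_1$ and
$\tilde c_i=b_ie_2$. The resulting matrices $2(a_ib_j+a_jb_i)$ generate
the additive group of all symmetric matrices. Hence the $M_{ij}$ are
algebraically independent over $F_1$. By Lemma~\ref{lem:M} so are the
$\Phi_{ij}$. The entries of $u$ lie in $F_1$ and are algebraically
independent by Lemma~\ref{lem:andre}, so the proposition follows.
\end{proof}

\section{The specialization theorem}\label{sec:theorem}

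We need two elementary lemmas. The first one eliminates $\lambda(t)$.

\begin{lemma}\label{lem:eliminate}
For a column vector $u$ and a symmetric matrix $\Psi$ of size $r$, put
\[
  R(u,\Psi)=\det(u,Bu,\ldots,B^{r-1}u),\qquad B=\Psi G^{-1}.
\]
Then $R$ is a non-zero polynomial in the entries of $u$ and $\Psi$. It
vanishes whenever there are a scalar $\lambda$ and a vector $\xi\ne0$
with $(\lambda G+\Psi)\xi=0$ and $u^T\xi=0$.
\end{lemma}
\begin{proof}
Given such $\lambda$ and $\xi$, we have $\xi^TB=-\lambda\xi^T$. So
$\xi^TB^ku=0$ for all $k$, and $R=0$.

To see that the polynomial is non-zero, write $G=UU^T$ with $U$ real.
Take $\Psi=UDU^T$, with $D$ diagonal with distinct entries, and
$u=U(1,\ldots,1)^T$. Then $B=UDU^{-1}$, and $R$ is $\det U$ times a
non-zero Vandermonde determinant.
\end{proof}

\begin{lemma}\label{lem:zeros}
Let $\mathcal V$ be a finite-dimensional $\Q_p$-vector space of power
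series converging on $\Z_p$. The number of zeros in $\Z_p$ of a non-zero
element of $\mathcal V$ is bounded in terms of $\mathcal V$ alone.
\end{lemma}
\begin{proof}
The elements with coefficients in $\Z_p$ form a finitely generated
$\Z_p$-module. Their reductions modulo $p$ are therefore polynomials of
bounded degree. Every non-zero element has a multiple whose reduction is
defined and non-zero. By Strassmann's theorem, the degree of this
reduction bounds the number of zeros.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\E/\Q(t)$ be a non-constant elliptic curve, let
$P_1,\ldots,P_r\in\E(\Q(t))$ be independent, and let $p$ be any prime.
There are a finite set of primes $S$ and constants $K,\kappa$ with the
following property. For $n\ge4$, let $T_n$ be the set of $t\in\Q$ such
that $\E_t$ is smooth, $v_p(j(t))\ge0$, and $v_\ell(j(t))\ge-n$ for all
$\ell\in S$. Then:
\begin{enumerate}
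\item The points $P_1(t),\ldots,P_r(t)$ are degenerate at $p$ for at
most $Kn^\kappa$ values $t\in T_n$.
\item Their fine regulator vanishes for at most $Kn^\kappa$ values
$t\in T_n\cap\Z$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $S$ and the discs from Section~\ref{sec:family}. Subdivide the
discs into finitely many smaller ones, on each of which $u$ and $\Phi$
are given by convergent power series. By Lemma~\ref{lem:constants}, it
is enough to consider one such disc and one matrix $C$, and to bound
independently of $C$ the number of exceptional $t$ in the image of the
disc with $C(t)=C$.

Suppose that the points are degenerate at such a $t$, and that $s$ maps
to $t$. Rescaling the equation multiplies the vector of logarithms by a
non-zero scalar. So Proposition~\ref{prop:formula} and
Lemma~\ref{lem:eliminate} show that $s$ is a zero of
\[
  R_C(s)=R\bigl(u(s),\Phi(s)+C\bigr).
\]
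This is a non-zero polynomial in the entries of $u$ and $\Phi$, of
degree bounded in terms of $r$. By Proposition~\ref{prop:independence}
it is a non-zero power series. As $C$ varies, these series lie in one
finite-dimensional space, so Lemma~\ref{lem:zeros} bounds their number
of zeros uniformly. This proves (1).

For (2), we may assume that the discs coming from $t_0=\infty$ were
chosen with images disjoint from $\Z_p$. Then $\lambda(t)=0$ for every
integer $t$. We repeat the argument with the non-zero polynomial
$u^T\adj(\Psi)u$ in place of $R$.
\end{proof}

The \emph{height} of $t=a/b$ is $\max(|a|,|b|)$.

\begin{corollary}\label{cor:main}
Let $\Sigma$ be the set of $t\in\Q$ for which $\E_t$ has good
supersingular reduction at $p$ and a supersingular regulator of
$P_1(t),\ldots,P_r(t)$ vanishes.
\begin{enumerate}
\item If $j$ is constant, $\Sigma$ is finite.
\item For each $\ell\in S$, choose a neighborhood in $\PP^1(\Q_\ell)$ of
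the poles of $j$. Only finitely many elements of $\Sigma$ lie outside
all these neighborhoods.
\item The number of elements of $\Sigma$ of height at most $X$ is
$O((\log X)^\kappa)$.
\end{enumerate}
The same three statements hold for the set of $t\in\Z$ with good
reduction at $p$ for which the fine regulator vanishes. They also hold
for the set of $t\in\Q$ with good ordinary reduction at $p$ for which
the Gram matrix of the canonical $p$-adic height has rank less than
$r-1$.
\end{corollary}
\begin{proof}
Good reduction at $p$ implies $v_p(j(t))\ge0$. By
Lemma~\ref{lem:degenerate} and Theorem~\ref{thm:main}, each of the three
sets meets $T_n$ in at most $Kn^\kappa$ points. In cases (1) and (2),
$|j(t)|_\ell$ is bounded for $\ell\in S$, so a single $n$ suffices. If
$t$ has height at most $X$, the denominator of $j(t)$ is
$O(X^{\deg j})$, so we may take $n=O(\log X)$.
\end{proof}

\begin{remark}
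We do not know whether $\Sigma$ is always finite. When $t$ approaches a
pole of $j$ $\ell$-adically, the denominator of $\delta_\ell(P,t)$ can
grow, and then $C(t)$ takes infinitely many values. This is the only
place where the argument loses finiteness.
\end{remark}

\end{document}
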